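\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\lv}{\mathfrak l}
\newcommand{\ct}{\mathfrak t}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}

\title{Poisson structures with a parabolic linear part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The affine Lie algebras $\aff(n)$ are known to be nondegenerate in the sense of Weinstein. We prove that no other proper parabolic subalgebra of a complex simple Lie algebra has this property. For most parabolic subalgebras with abelian nilradical, we also classify the formal and the holomorphic Poisson structures with this linear part: they correspond one-to-one to Weierstrass cubics.
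\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Near any of its points, a Poisson manifold is the product of a symplectic manifold and of a Poisson structure that vanishes at the point. The first invariant of the second factor is its linear part, which is a Lie algebra. Weinstein \cite{We} asked for which Lie algebras it is the only invariant:

\begin{definition*}
A Lie algebra $\p$ is \emph{formally} (resp.\ \emph{analytically}) \emph{nondegenerate} if every formal (resp.\ analytic) Poisson structure that vanishes at the origin and has linear part $\p$ becomes linear in suitable formal (resp.\ analytic) coordinates.
\end{definition*}

Semi-simple Lie algebras are nondegenerate, by Weinstein \cite{We} in the formal case and by Conn \cite{Conn} in the analytic case. More generally, a Levi factor can always be linearised (Zung \cite{Zung}), so that the difficulty lies in the radical. Here few positive results are available beyond low dimensions; see \cite{DZbook}. Dufour and Molinier \cite{DM} treated products of copies of $\aff(1)$. Dufour and Zung \cite{DZ} proved that $\aff(n)=\mathfrak{gl}(n)\ltimes\C^n$ is formally and analytically nondegenerate. On the negative side, Cahen, Gutt and Rawnsley \cite{CGR} found non-linearisable structures whose linear part is the solvable Iwasawa factor of a complex simple Lie algebra, a close relative of a Borel subalgebra.

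The Lie algebra $\aff(n)$ is a parabolic subalgebra of $\mathfrak{sl}(n+1)$. In this article, we settle Weinstein's problem for all parabolic subalgebras $\p$ of complex simple Lie algebras $\g$: the only nondegenerate ones are $\g$ itself and $\aff(n)$ (Theorem \ref{thm:main}). Apart from one family, which needs its own construction, all our non-linearisable structures are given by the single formula
\begin{equation}\label{eq:bracket}
\{a,b\}(x)=\langle x,[a,b]\rangle+\big\langle f(\ad_x)\,[x,a]_{\n}\,,\,[x,b]_{\n}\big\rangle .
\end{equation}
Here $a,b\in\p$, the point $x$ lies in the opposite parabolic subalgebra, and the subscript denotes the component in the nilradical $\n$ of $\p$. When $\n$ is not abelian we take $f(t)=\coth t-1/t$. When $\n$ is abelian we take $f(t)=\zeta(t)-1/t$, with $\zeta$ the Weierstrass zeta function.

In the abelian case there is usually nothing else. Unless the flag variety of $\p$ is a projective space, a quadric or a Grassmannian of planes, the invariants $(g_2,g_3)\in\C^2$ of $\zeta$ classify \emph{all} Poisson structures with linear part $\p$, both formally and holomorphically (Theorem \ref{thm:elliptic}).

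Our examples are built from known ingredients. The interpretation of the dynamical Yang--Baxter equation as a Jacobi identity is due to Etingof and Varchenko \cite{EV}; see also Xu \cite{Xu}. The solution $\coth(\ad_x)-1/\ad_x$ comes from \cite{EV} and from Alekseev and Meinrenken \cite{AM}, and elliptic solutions with a spectral parameter go back to Felder \cite{Fel}. What we exploit is that the equation only has to hold on the conjugates of $\n$. For the remaining family we use the pairings of Etingof, Gan and Ginzburg \cite{EGG}.

Section \ref{sec:cohomology} translates the obstructions to linearisation into statements about invariant differential forms on $\g$. Section \ref{sec:main} constructs the examples and proves Theorem \ref{thm:main}. Section \ref{sec:classification} contains the classification, where convergence is obtained with the help of an Euler-like vector field.

\section{Parabolic subalgebras and cohomology}\label{sec:cohomology}

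Throughout, $\g$ is a complex simple Lie algebra with Killing form $\langle\cdot,\cdot\rangle$ and adjoint group $G$. We fix a proper parabolic subalgebra $\p=\lv\oplus\n$, with Levi subalgebra $\lv$ and nilradical $\n$, and write $L\subset P\subset G$ for the corresponding groups. We also fix a Cartan subalgebra $\ct\subset\lv$, a Borel subalgebra between $\ct$ and $\p$, and root vectors with $\langle e_\alpha,e_{-\alpha}\rangle=1$. The sets of roots of $\lv$ and $\n$ are denoted by $\Delta(\lv)$ and $\Delta(\n)$.

Let $\p_-=\lv\oplus\n_-$ be the opposite parabolic subalgebra. We write $u_\n$ for the second component of $u\in\g=\p_-\oplus\n$. The Killing form gives $\p^*\simeq\g/\n\simeq\p_-$ and $\n^*\simeq\g/\p$. The linear function $\langle\cdot,a\rangle$ is denoted by $\ell_a$, and the derivative in the direction $u$ by $\partial_u$.

Two families play a special role. We call $\p$ \emph{affine} if it is the stabiliser of a line or of a hyperplane in $\g=\mathfrak{sl}(n+1)$, so that $\p\simeq\aff(n)$. We say that $\p$ is \emph{of Jacobi type} if it is the stabiliser of a line in $\g=\mathfrak{sp}(2n)$, with $n\geq2$.

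\subsection{The first obstruction}

A formal Poisson structure with linear part $\p$ is a series $\pi=\pi_1+\pi_2+\cdots$, where $\pi_1$ is the bracket of $\p$ and $\pi_k\in\wedge^2\p^*\otimes S^k\p$ is a Chevalley--Eilenberg cochain. If two such structures agree in degrees $<k$, their difference in degree $k$ is a cocycle. A change of coordinates $\mathrm{id}+Y+\cdots$ with $Y\in\p^*\otimes S^k\p$, $k\geq 2$, does not affect the lower degrees, and it changes $\pi_k$ by the coboundary of $Y$, up to sign (see \cite{We,DZbook}).

\begin{lemma}\label{lem:obstruction}
Let $\pi=\pi_1+\pi_k+\pi_{k+1}+\cdots$. If the class of $\pi_k$ in $H^2(\p,S^k\p)$ is not zero, then $\pi$ is not formally linearisable.
\end{lemma}
\begin{proof}
Suppose that $\Phi$ linearises $\pi$. After composing with a linear map, we have $\Phi_*\pi=\pi_1$ and $\Phi=\mathrm{id}+Y+\cdots$, with $Y$ homogeneous of degree $j\geq 2$. If $j<k$, then $Y$ is a cocycle, so its flow preserves $\pi_1$. Composing with this flow increases $j$. We may therefore take $j=k$, and then $\pi_k$ is a coboundary.
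\end{proof}

For a finite-dimensional $\p$-module $M$ on which $\lv$ acts semi-simply, the theorem of Hochschild and Serre \cite{HS} gives
\begin{equation}\label{eq:HS}
H^\bullet(\p,M)\simeq H^\bullet(\lv)\otimes H^\bullet(\p,\lv;M).
\end{equation}
In particular, the relative cohomology $H^\bullet(\p,\lv;M)$ injects into $H^\bullet(\p,M)$.

\subsection{Forms along the nilradical}

Let $\Omega^j_k=S^{k-j}\g^*\otimes\wedge^j\n^*$. These are polynomial differential forms along the fibres of $\g\to\g/\n$. By the Poincar\'e lemma, the de Rham differential along the fibres turns $\Omega_k^\bullet$ into a resolution of the $P$-module $S^k\p$.

\begin{definition}
We denote by $\K^\bullet_k\subset\Omega^\bullet_k$ the subcomplex of $P$-invariant forms. For $\rho\in\K^j_k$, the cochain $\iota(\rho)\in\wedge^j\p^*\otimes S^k\p$ is defined by
\[
\iota(\rho)(a_1,\dots,a_j)(x)=\rho_x\big([x,a_1]_\n,\dots,[x,a_j]_\n\big),\qquad x\in\p_-.
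\]
\end{definition}

Let $X=G/P$. By Bott \cite{Bott}, we have
\begin{equation}\label{eq:Bott}
H^i(\p,\lv;\Omega^j_k)\simeq\big(S^{k-j}\g^*\otimes H^i(X,\wedge^jTX)\big)^G,
\end{equation}
and $H^i(X,\mathcal O_X)=H^i(X,TX)=0$ for $i>0$. For $i=0$, the left-hand side of \eqref{eq:Bott} is $\K^j_k$.

\begin{proposition}\label{prop:iota}
The map $\iota$ induces an injection $H^2(\K_k)\to H^2(\p,S^k\p)$. If $H^0(\K_k)=H^1(\K_k)=0$, then this injection is bijective and $H^1(\p,S^k\p)=0$.
\end{proposition}
\begin{proof}
The double complex $C^i(\p,\lv;\Omega^j_k)$ computes $H^\bullet(\p,\lv;S^k\p)$. The groups \eqref{eq:Bott} vanish for $i>0$ and $j\leq1$. Hence the inclusion of $\K_k$ into the total complex induces isomorphisms $H^j(\K_k)\simeq H^j(\p,\lv;S^k\p)$ for $j\leq2$. In view of \eqref{eq:HS}, it remains to identify these maps with $\pm\iota$.

Let $\p\ltimes\n$, with the second factor regarded as abelian, act on $\g$ by the vector fields $x\mapsto[x,a]+u$. The total complex is a subcomplex of the polynomial Chevalley--Eilenberg complex of the action Lie algebroid. This algebroid projects onto the action algebroid of $\p$ on $\g/\n$. Over $\p_-$, the elements whose anchor is tangent to $\p_-$ are the pairs $(a,-[x,a]_\n)$. They form a subalgebroid on which the projection is an isomorphism. Restriction to this subalgebroid is therefore a chain map which is left inverse to the pull-back by the projection. On $\K^j_k$ it equals $(-1)^j\iota$.
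\end{proof}

\subsection{Invariant forms on $\g$}

Every $G$-invariant polynomial $j$-form on $\g$ restricts to an element of $\K^j=\bigoplus_k\K^j_k$. In terms of \eqref{eq:Bott}, restriction is induced by the natural map
\[
\wedge^j\g^*\simeq\wedge^j\g\longrightarrow H^0(X,\wedge^jTX).
\]
Its kernel $I^j$ consists of the alternating forms that vanish on all conjugates of $\n$. For $\xi\in\g$, let $\sigma_\xi(u,v)=\langle\xi,[u,v]\rangle$. These forms make up a submodule $\Sigma\simeq\g$ of $\wedge^2\g^*$.

We need two more classical results.
\begin{enumerate}
\item (Demazure \cite{Dem}.) The map $\g\to H^0(X,TX)$ is bijective, with three exceptions, in all of which $\n$ is non-abelian. They are: the Jacobi type; the spinor variety of $\mathfrak{so}(2n+1)$, $n\geq3$, where the cokernel is the module $\C^{2n+1}$; and the quadric of $G_2$, where it is the module $\C^7$.
\item (Kostant \cite{Ko65,Ko00}.) The annihilator of $\wedge^{j-2}\g^*\wedge\Sigma$ in $\wedge^j\g$ is generated, as a $G$-module, by the lines $\wedge^j\mathfrak a$, where $\mathfrak a$ runs over the $j$-dimensional abelian ideals of the Borel subalgebra.
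\end{enumerate}

\begin{lemma}\label{lem:kernel}
Let $\theta$ be the highest root.
\begin{enumerate}
\item If $\p$ is not affine, then $I^2=\Sigma$ when $\n$ is abelian, and $I^2=0$ otherwise.
\item If $\n$ is abelian and $\Delta(\n)$ contains all roots of height $\geq\operatorname{ht}(\theta)-2$, then $I^3=\g^*\wedge\Sigma$.
\item If $\n$ is abelian, then $\wedge^2\g\to H^0(X,\wedge^2TX)$ is onto.
\end{enumerate}
\end{lemma}
\begin{proof}
The roots of a $j$-dimensional abelian ideal have height $>\operatorname{ht}(\theta)-j$. If all roots of such height lie in $\Delta(\n)$, Kostant's theorem gives $I^j\subset\wedge^{j-2}\g^*\wedge\Sigma$. The opposite inclusion is clear when $\n$ is abelian. This proves the second item.

A root $\theta-\alpha_i$, with $\alpha_i$ simple, lies in $\Delta(\n)$ unless $\p$ is the maximal parabolic subalgebra of $\alpha_i$ and $\alpha_i$ has coefficient $1$ in $\theta$. This only occurs at the two ends of a diagram of type $A$. So $I^2\subset\Sigma$ if $\p$ is not affine. The first item follows, since $\Sigma$ is irreducible and vanishes on $\n$ if and only if $[\n,\n]=0$.

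If $\n$ is abelian, then $\wedge^2(\g/\p)$ is a sum of pairwise non-isomorphic irreducible $P$-modules \cite{Ko61}. By the Borel--Weil theorem, the spaces of sections of the corresponding bundles are pairwise non-isomorphic irreducible $G$-modules. The image of $\wedge^2\g$ generates $\wedge^2TX$ at each point, so it projects non-trivially to each of these modules. This proves the third item.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $\nu$ be a $G$-invariant polynomial $1$-form on $\g$. Then $(d\nu)_x(e_\alpha,e_{-\alpha})=0$ for every $x\in\ct$ and every root $\alpha$.
\end{lemma}
\begin{proof}
The covector $\nu_x$ is fixed by $\exp(t\ad_x)$, so it vanishes on $[x,\g]$. Thus $\nu$, and with it $d\nu$, pulls back to zero on each adjoint orbit. For regular $x\in\ct$, the vectors $e_{\pm\alpha}$ are tangent to the orbit of $x$.
\end{proof}

\section{The linearisation problem for a parabolic subalgebra}\label{sec:main}

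This section is devoted to the following result.

\begin{theorem}\label{thm:main}
For a proper parabolic subalgebra $\p$ of a complex simple Lie algebra, the following are equivalent:
\begin{itemize}
\item $\p$ is formally nondegenerate,
\item $\p$ is analytically nondegenerate,
\item $\p$ is affine.
\end{itemize}
More precisely, if $\p$ is not affine, then there is a holomorphic Poisson structure with linear part $\p$ which is not formally linearisable.
\end{theorem}

The affine case is the theorem of Dufour and Zung \cite{DZ}, so only the last assertion needs a proof. It is given by Propositions \ref{prop:nontrivial} and \ref{prop:jacobi}.

\subsection{Trigonometric and elliptic brackets}

Let $f$ be an odd holomorphic germ at $0\in\C$. Near the origin of $\g$, it defines the invariant $2$-form
\[
(\rho_f)_x(u,v)=\langle R_xu,v\rangle,\qquad R_x=f(\ad_x).
\]
Let $x$ be semi-simple, and let $u,v,w$ be eigenvectors of $\ad_x$ with eigenvalues $a,b,c$. The usual formula for the derivative of a function of a matrix reads
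\[
(\partial_uR)\,v=\frac{f(a+b)-f(b)}{a}\,[u,v],
\]
where the quotient means $f'(b)$ if $a=0$. The number $\langle[u,v],w\rangle$ vanishes unless $a+b+c=0$. Hence
\begin{equation}\label{eq:drho}
d\rho_f(u,v,w)=-\Lambda_f(a,b,c)\,\langle[u,v],w\rangle,
\qquad
\Lambda_f(a,b,c)=\sum_{\mathrm{cyc}}\frac{f(b)+f(c)}{a}.
\end{equation}
The function $\Lambda_f$ is holomorphic on the plane $a+b+c=0$.

\begin{proposition}\label{prop:bracket}
Set $F(t)=f(t)+1/t$. Assume that there is a holomorphic germ $\psi$ such that
\begin{equation}\label{eq:functional}
F(a)F(b)+F(b)F(c)+F(c)F(a)=\psi(a)+\psi(b)+\psi(c)
\end{equation}
whenever $a+b+c=0$. Assume also that $\psi$ is constant or that $\n$ is abelian. Then:
\begin{enumerate}
\item The bivector $\pi_1+\iota(\rho_f)$, that is, the bracket \eqref{eq:bracket}, is a holomorphic Poisson structure near the origin of $\p^*$.
\item The lowest homogeneous component of $\rho_f$ restricts to a cocycle of $\K$.
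\end{enumerate}
\end{proposition}
\begin{proof}
{\bf Step 1.} We show that the $3$-form
\[
Z(u,v,w)=-d\rho_f(u,v,w)+\sum_{\mathrm{cyc}}\langle[Ru,Rv],w\rangle
\]
takes values in $I^3$. On eigenvectors as above, $Z$ equals $\langle[u,v],w\rangle$ times $\Lambda_f+\sum_{\mathrm{cyc}}f(a)f(b)$. Since $\sum_{\mathrm{cyc}}1/(ab)=0$, this factor is the left-hand side of \eqref{eq:functional}. Semi-simple elements being dense, we obtain
\[
Z_x(u,v,w)=\sum_{\mathrm{cyc}}\langle\psi(\ad_x)u,[v,w]\rangle
\]
for all small $x$ and all $u,v,w$. This vanishes on every conjugate of $\n$ if $\n$ is abelian. It also does if $\psi$ is constant, because $\n$ is an isotropic subalgebra. The second item follows by taking the terms of lowest degree in $x$.

{\bf Step 2.} We construct a Poisson structure on $X\times U$, where $U$ is a small neighbourhood of $0\in\g$. For $a\in\g$, let $a_X$ be the generator of the action of $\exp(-ta)$ on $X$, so that $a\mapsto a_X$ is a Lie algebra morphism. For a local function $\varphi$ on $X$, define the $\g$-valued function $D\varphi$ by $\langle D\varphi,a\rangle=a_X\varphi$. Its value at $gP$ lies in $\operatorname{Ad}_g\n$. Consider the bivector $\Pi$ on $X\times U$ given by
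\[
\{\ell_a,\ell_b\}=\ell_{[a,b]},\qquad
\{\ell_a,\varphi\}=a_X\varphi,\qquad
\{\varphi,\varphi'\}=\rho_f(D\varphi,D\varphi').
\]
The vector fields $\{\ell_a,\cdot\}$ generate the diagonal action of $\g$, which preserves $\Pi$. So the Jacobi identity holds whenever one of the three functions is some $\ell_a$. For three functions $\varphi_i$ on $X$, let $u_i$ be the value of $D\varphi_i$ at a given point. At this point,
\begin{align*}
\{\varphi_1,\{\varphi_2,\varphi_3\}\}={}&-\langle(\partial_{u_1}R)u_2,u_3\rangle\\
&+(Ru_1)_X(Ru_2)_X\varphi_3-(Ru_1)_X(Ru_3)_X\varphi_2,
\end{align*}
where the $Ru_i$ are treated as constant elements of $\g$. The cyclic sum of these expressions is $Z(u_1,u_2,u_3)$, which vanishes by Step 1. Hence $\Pi$ is Poisson.

{\bf Step 3.} We compute the structure induced on $T=\{o\}\times(\p_-\cap U)$, where $o\in X$ is the base point. At a point $(o,x)$ of $T$, the cotangent space of $X\times U$ is $\n\oplus\g$, and the conormal space of $T$ is $\n\oplus\n_-$. On the conormal space, $\Pi$ vanishes on $\n_-\times\n_-$ and pairs $\n_-$ with $\n$ by the Killing form. It is therefore nondegenerate there. So $T$ is a Poisson transversal, and Dirac's bracket is a Poisson structure on $T$ \cite{We}.

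To compute it, we add to the covector $a\in\p$ the conormal vector $(u,v)\in\n\oplus\n_-$ which makes it $\Pi$-orthogonal to $\n\oplus\n_-$. Orthogonality to $\n_-$ gives $u=[x,a]_\n$. Orthogonality to $\n$ gives $\langle v,\cdot\rangle=-\langle Ru,\cdot\rangle$ on $\n$. For $b\in\p$, we have $\langle u,b\rangle=0$, and the induced bracket of $\ell_a$ and $\ell_b$ is
\[
\langle x,[a+v,b]\rangle=\langle x,[a,b]\rangle-\langle v,[x,b]_\n\rangle
=\langle x,[a,b]\rangle+\langle R[x,a]_\n,[x,b]_\n\rangle .
\]
This is \eqref{eq:bracket}.
\end{proof}

\begin{example}\label{ex:trig}
The function $F=\coth$ satisfies \eqref{eq:functional} with $\psi=-1/3$, and $f(t)=t/3+\cdots$. For every $\p$, we get a Poisson structure
\[
\pi^{\mathrm{trig}}=\pi_1+\tfrac13\,\iota(\rho_t)+\cdots,
\]
whose first non-linear term has degree $3$.
\end{example}

\begin{example}\label{ex:elliptic}
Let $\wp$ and $\zeta$ be the Weierstrass functions with invariants $(g_2,g_3)$. Their Laurent coefficients are polynomials in $g_2$ and $g_3$, and they are defined as germs for all $(g_2,g_3)\in\C^2$. For $a+b+c=0$, they satisfy the classical identity
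\[
\big(\zeta(a)+\zeta(b)+\zeta(c)\big)^2=\wp(a)+\wp(b)+\wp(c).
\]
Hence $F=\zeta$ satisfies \eqref{eq:functional} with the holomorphic germ $\psi=(\wp-\zeta^2)/2$. When $\n$ is abelian, we get Poisson structures
\begin{equation}\label{eq:elliptic}
\pi^{g_2,g_3}=\pi_1-\frac{g_2}{60}\,\iota(\rho_{t^3})-\frac{g_3}{140}\,\iota(\rho_{t^5})+\cdots,
\end{equation}
where the two displayed non-linear terms have degrees $5$ and $7$, and the omitted terms have degree at least $9$.
\end{example}

\subsection{The obstruction classes of these brackets}

\begin{proposition}\label{prop:nontrivial}
Assume that $\p$ is neither affine nor of Jacobi type.
\begin{enumerate}
\item If $\n$ is not abelian, the class of $\iota(\rho_t)$ in $H^2(\p,S^3\p)$ is not zero. Hence $\pi^{\mathrm{trig}}$ is not formally linearisable.
\item If $\n$ is abelian, the classes of $\iota(\rho_{t^3})$ in $H^2(\p,S^5\p)$ and of $\iota(\rho_{t^5})$ in $H^2(\p,S^7\p)$ are not zero. Hence $\pi^{g_2,g_3}$ is not formally linearisable for $(g_2,g_3)\neq(0,0)$.
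\end{enumerate}
\end{proposition}
\begin{proof}
The forms in question are cocycles of $\K$ by Proposition \ref{prop:bracket}. By Proposition \ref{prop:iota} and Lemma \ref{lem:obstruction}, it suffices to show that they are not exact in $\K$.

Let $\n$ be non-abelian. The module $\C^{2n+1}$ does not occur in $S^2\mathfrak{so}(2n+1)$ for $n\geq3$: the summands are the Cartan square of the adjoint module, $S^2\C^{2n+1}$ and $\wedge^4\C^{2n+1}$. For $G_2$, the summands of $S^2\g$ have dimensions $77$, $27$ and $1$. By \eqref{eq:Bott} and Demazure's theorem, every element of $\K^1_3$ is thus the restriction of an invariant $1$-form $\nu$ on $\g$. Since $I^2=0$, exactness of $\rho_t$ in $\K$ would give $\rho_t=d\nu$ on $\g$. But $d\rho_t(u,v,w)=3\langle[u,v],w\rangle$ is not zero.

Let $\n$ be abelian, and suppose that $\rho_{t^m}$ is exact in $\K$, with $m\in\{3,5\}$. By Demazure's theorem and Lemma \ref{lem:kernel}, we have $\rho_{t^m}=d\nu+\sigma_{\xi(x)}$ for an invariant $1$-form $\nu$ and an equivariant polynomial map $\xi\colon\g\to\g$. Such a map preserves $\ct$. Lemma \ref{lem:exact} gives $\alpha(x)^m=\alpha(\xi(x))$ for all roots $\alpha$ and all $x\in\ct$. As $\p$ is not affine, $\g$ has rank at least $2$, so there are roots $\alpha,\beta$ whose sum is a root. We get $(\alpha+\beta)^m=\alpha^m+\beta^m$, which is absurd.
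\end{proof}

\subsection{The Jacobi type}

Let now $\p$ be of Jacobi type. There is a non-zero symplectic vector space $(W,\omega)$ such that
\[
\p=(\mathfrak{sp}(W)\oplus\C h)\ltimes(W\oplus\C z),
\]
with $[h,w]=w$, $[h,z]=2z$ and $[w,w']=\omega(w,w')z$. For $y,w\in W$, let $y\cdot w\in\mathfrak{sp}(W)$ be the map $v\mapsto\omega(y,v)w+\omega(w,v)y$. In this subsection, we use coordinates $(x,h,y,z)$ on $\p^*$ such that $\ell_a=\frac12\operatorname{tr}(xa)$ for $a\in\mathfrak{sp}(W)$ and $\ell_w=\omega(y,w)$ for $w\in W$. Then $\{\varphi(x),\ell_w\}=\partial_{y\cdot w}\varphi$ for any function $\varphi$.

Following \cite{EGG}, we define invariant polynomials $D_{2k}(x)$ and equivariant skew pairings $\kappa_{2k}(x)$ on $W$, all of degree $2k$, by
\begin{align*}
D&=\det(1-\tau x)^{-1}=\sum_k D_{2k}\,\tau^{2k},\\
\kappa(w,w')&=D\,\omega\big(w,(1-\tau^2x^2)^{-1}w'\big)=\sum_k\kappa_{2k}(w,w')\,\tau^{2k}.
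\end{align*}
The first two steps of the next proof are homogeneous versions of computations known for infinitesimal Cherednik algebras \cite{EGG,DT}.

\begin{proposition}\label{prop:jacobi}
Let $k\geq2$. Replace the brackets of the functions $\ell_w$ by
\[
\{\ell_w,\ell_{w'}\}=z\,\big(\omega+\kappa_{2k}\big)(w,w'),
\]
and keep all other linear brackets. The result is a Poisson structure $\pi_1+\pi_{2k+1}$ which is not formally linearisable.
\end{proposition}
\begin{proof}
{\bf Step 1.} We check the Jacobi identity. By equivariance, and because $z$ commutes with the coordinates $x$ and $y$, only the triples $\ell_u,\ell_v,\ell_w$ with $u,v,w\in W$ matter. For these, we must see that the antisymmetrisation of $\partial_{y\cdot w}\kappa(u,v)$ vanishes. Put $A(u,v)=\omega(u,(1-\tau x)^{-1}v)$, so that $\kappa$ is the skew part of $DA$. We have
\begin{align*}
\partial_{y\cdot w}D&=\tau D\,\big(A(y,w)+A(w,y)\big),\\
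\partial_{y\cdot w}A(u,v)&=\tau\,\big(A(u,w)A(y,v)+A(u,y)A(w,v)\big).
\end{align*}
Hence $\partial_{y\cdot w}(DA(u,v))$ is the sum of a term symmetric in $(v,w)$ and a term symmetric in $(u,w)$. Its antisymmetrisation is zero.

{\bf Step 2.} We exhibit a rational Casimir function. The first formula above can be written $\partial_{y\cdot w}D=2\tau^2\kappa(w,xy)$, that is,
\[
\partial_{y\cdot w}D_{2j+2}=2\kappa_{2j}(w,xy)\qquad\text{for all }j\geq0,
\]
with $\kappa_0=\omega$. The function $q=\omega(y,xy)$ satisfies $\{q,\ell_w\}=-2z(\omega+\kappa_{2k})(w,xy)$. Put $K_0=q/z+D_2$. Then $K_0+D_{2k+2}$ commutes with every $\ell_w$. It is $\lv$-invariant and commutes with $z$, so it is a Casimir function of $\pi_1+\pi_{2k+1}$. Separating homogeneous components, we get
\begin{equation}\label{eq:casimir}
\pi_1^\sharp(dK_0)=0,\qquad \pi_1^\sharp(dD_{2k+2})+\pi_{2k+1}^\sharp(dK_0)=0.
\end{equation}

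{\bf Step 3.} Suppose that $\pi_{2k+1}$ is a coboundary. It is a relative cocycle for $\lv$, so by \eqref{eq:HS} it is the coboundary of a relative cochain. This means that $\pi_{2k+1}=\mathcal L_Y\pi_1$ for a polynomial vector field $Y$ that kills the coordinates $x$ and $h$. We apply $\mathcal L_Y$ to the first equation of \eqref{eq:casimir} and compare with the second one. It follows that
\[
K'=D_{2k+2}-Y(K_0)
\]
is a Casimir function of $\pi_1$. It has a pole of order at most $2$ along $z=0$. As $q$ is quadratic in $y$, its restriction to $y=0$ is $D_{2k+2}(x)$.

On the set $z\neq0$, the $\pi_1$-Hamiltonian flows of the functions $\ell_w$ translate $y$ arbitrarily and preserve $\tilde x=x+(y\cdot y)/(2z)$. Therefore $K'=D_{2k+2}(\tilde x)$. Since $y\cdot y$ has rank at most one,
\[
\det(1-\tau\tilde x)^{-1}=\frac{D}{1-\tau A(y,y)/z},\qquad \tau A(y,y)=\tau^2q+O(\tau^4).
\]
So $D_{2k+2}(\tilde x)$ has the leading polar term $(q/z)^{k+1}$, of order $k+1\geq3$. This is a contradiction, and Lemma \ref{lem:obstruction} applies.
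\end{proof}

This ends the proof of Theorem \ref{thm:main}.

\section{Classification by Weierstrass cubics}\label{sec:classification}

The parabolic subalgebras with abelian nilradical correspond to the irreducible compact Hermitian symmetric spaces. We now leave aside projective spaces, quadrics and Grassmannians of planes.

\begin{definition}
We say that $\p$ is \emph{of elliptic type} if it is one of the following:
\begin{itemize}
\item the stabiliser of an $a$-dimensional subspace in $\mathfrak{sl}(a+b)$, with $a,b\geq3$,
\item the stabiliser of a Lagrangian subspace in $\mathfrak{sp}(2n)$, with $n\geq3$,
\item the stabiliser of a maximal isotropic subspace in $\mathfrak{so}(2n)$, with $n\geq5$,
\item a proper parabolic subalgebra of $E_6$ or $E_7$ with abelian nilradical.
\end{itemize}
\end{definition}

In each case, $\n$ is abelian, and inspection of the roots shows that $\Delta(\n)$ contains those of height $\geq\operatorname{ht}(\theta)-2$. So all items of Lemma \ref{lem:kernel} apply. Moreover $\n$ is a faithful irreducible $\lv$-module, and $\lv=[\lv,\lv]\oplus\C h$, where the central element $h$ acts on $\n$ as the identity.

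We call two Poisson structures with linear part $\p$ \emph{formally} (resp.\ \emph{holomorphically}) \emph{equivalent} if they differ by a formal (resp.\ holomorphic) change of coordinates tangent to the identity.

\begin{theorem}\label{thm:elliptic}
Let $\p$ be of elliptic type, and let $\pi$ be a formal Poisson structure with linear part $\p$.
\begin{enumerate}
\item There is a unique pair $(g_2,g_3)\in\C^2$ such that $\pi$ is formally equivalent to the structure $\pi^{g_2,g_3}$ of Example \ref{ex:elliptic}.
\item If $\pi$ is holomorphic, it is holomorphically equivalent to $\pi^{g_2,g_3}$.
\end{enumerate}
\end{theorem}

Proposition \ref{prop:H2} computes the relevant cohomology. The first item is deduced in Subsection \ref{sec:formal}, and the second one in Subsection \ref{sec:convergence}. From now on, $\p$ is of elliptic type.

\subsection{Cohomology in degrees one and two}

\begin{proposition}\label{prop:H2}
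Let $k\geq2$. Then $H^1(\p,S^k\p)=0$. The space $H^2(\p,S^k\p)$ is the line spanned by $\iota(\rho_{t^{k-2}})$ if $k\in\{5,7\}$, and it is zero otherwise.
\end{proposition}
\begin{proof}
By Demazure's theorem and Lemma \ref{lem:kernel}, $\K^0$ and $\K^1$ consist of the invariant functions and $1$-forms on $\g$. The space $\K^2$ consists of the invariant $2$-forms, modulo those of the shape $\sigma_{\xi(x)}$ with $\xi\colon\g\to\g$ equivariant. Clearly $H^0(\K_k)=0$. If $d\nu=\sigma_{\xi(x)}$, then Lemma \ref{lem:exact} shows that $\xi$ vanishes on $\ct$, hence everywhere. So $\nu$ is closed on $\g$, and $H^1(\K_k)=0$. By Propositions \ref{prop:iota} and \ref{prop:nontrivial}, we only have to show that every class in $H^2(\K_k)$ is as stated.

Let $\rho$ be an invariant $2$-form, with coefficients homogeneous of degree $m=k-2$, which is closed in $\K$. Since $I^3=\g^*\wedge\Sigma$, for each $x$ there is an endomorphism $\Psi_x$ of $\g$ with
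\begin{equation}\label{eq:Psi}
(d\rho)_x(u,v,w)=\sum_{\mathrm{cyc}}\langle\Psi_xu,[v,w]\rangle .
\end{equation}
For $x\in\ct$, we average over the maximal torus, so that $\Psi_x$ preserves $\ct$ and each root line. We shall use that every polynomial map $\ct\to\ct$ which is equivariant under the Weyl group extends to a $G$-equivariant polynomial map $\g\to\g$. This follows from \cite{Sol} and Chevalley's restriction theorem.

{\bf Step 1.} We reduce to root coefficients. By \eqref{eq:Psi}, the pull-back of $\rho$ to $\ct$ is closed. It has a Weyl-invariant primitive, which extends to an invariant $1$-form on $\g$. After subtracting the differential of this form, we may assume that $\rho$ pulls back to zero on $\ct$.

Write $\rho_x=\langle B_x\cdot,\cdot\rangle$. For $x\in\ct$, we have $B_x\ct=0$ and $B_xe_\alpha=c_\alpha(x)e_\alpha$. The polynomials $c_\alpha$ determine $\rho$. They satisfy $c_{-\alpha}=-c_\alpha$, and $c_{w\alpha}(wx)=c_\alpha(x)$ for $w$ in the Weyl group. Equivariance gives $\partial_{e_\alpha}B=-[\ad_{e_\alpha},B]/\alpha(x)$ at regular points $x\in\ct$. From this we get
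\begin{align}
d\rho(s,e_\alpha,e_{-\alpha})&=\partial_sc_\alpha &&\text{for } s\in\ker\alpha\subset\ct,\label{eq:cartan}\\
d\rho(e_\alpha,e_\beta,e_\gamma)&=-\langle[e_\alpha,e_\beta],e_\gamma\rangle\sum_{\mathrm{cyc}}\frac{c_\beta+c_\gamma}{\alpha(x)} &&\text{for }\alpha+\beta+\gamma=0.\label{eq:triple}
\end{align}
By \eqref{eq:Psi} and \eqref{eq:cartan}, we have $\partial_sc_\alpha=\alpha(\Psi_xs)$ for $s\in\ker\alpha$. If $\alpha$, $\beta$ and $\alpha+\beta$ are roots, then $c_\alpha+c_\beta-c_{\alpha+\beta}$ is therefore constant along $\ker\alpha\cap\ker\beta$. In other words,
\begin{equation}\label{eq:defect}
c_\alpha+c_\beta-c_{\alpha+\beta}=Q_{\alpha,\beta}\big(\alpha(x),\beta(x)\big)
\end{equation}
for a homogeneous polynomial $Q_{\alpha,\beta}$ of degree $m$.

{\bf Step 2.} We show that $\rho$ equals some $\rho_f$ in $\K^2$. Let $\Delta_s$ be the set of short roots, all roots being short in the simply laced case. It is an irreducible simply laced root system of rank at least $3$. Up to order, the pairs $\alpha,\beta\in\Delta_s$ with $\alpha+\beta\in\Delta_s$ form a single orbit of the Weyl group. Indeed, each is conjugate to an edge of the Dynkin diagram of $\Delta_s$, and adjacent edges are conjugate.

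Take a chain $\alpha,\beta,\gamma$ of type $A_3$ in $\Delta_s$. The ordered pairs $(\alpha,\beta)$, $(\beta,\gamma)$, $(\alpha+\beta,\gamma)$ and $(\alpha,\beta+\gamma)$ are conjugate, so they have the same polynomial $Q$. Computing $c_\alpha+c_\beta+c_\gamma-c_{\alpha+\beta+\gamma}$ in two ways gives
\[
Q(a,b)+Q(a+b,c)=Q(b,c)+Q(a,b+c).
\]
For $b=c=0$, this says $Q(a,0)=Q(0,0)$. Differentiating in $c$ at $c=0$ gives $\partial_2Q(a,b)=\partial_2Q(a+b,0)-\partial_2Q(b,0)$. Integrating in $b$, we find
\[
Q(a,b)=f(a)+f(b)-f(a+b),\qquad f(t)=\lambda t^m .
\]
In particular $Q$ is symmetric, so $Q_{\alpha,\beta}=Q$ for all pairs as above. Replacing $(\alpha,\beta)$ by $(-\alpha,-\beta)$ in \eqref{eq:defect} shows that $Q$ is odd. We can thus take $\lambda=0$ if $m$ is even.

The function $\alpha\mapsto c_\alpha(x)-f(\alpha(x))$ is odd and additive on $\Delta_s$. So it equals $\alpha(\xi(x))$ for a Weyl-equivariant polynomial map $\xi\colon\ct\to\ct$, which we extend to $\g$. The root coefficients $c'_\alpha$ of $\rho'=\rho-\rho_f-\sigma_{\xi(x)}$ vanish on $\Delta_s$. In the simply laced case, this gives $\rho'=0$.

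In type $C_n$, consider $\alpha=2x_1$ together with $\beta=-x_1-x_j$ and $\gamma=-x_1+x_j$. By \eqref{eq:defect}, $c'_\alpha$ depends only on $(x_1,x_j)$. This holds for $j=2$ and for $j=3$, so $c'_\alpha$ depends only on $x_1$. Formula \eqref{eq:triple} for $\rho'$ shows that $x_1c'_\alpha/(x_1^2-x_2^2)$ is a polynomial. Hence $c'_\alpha=0$, and again $\rho'=0$.

{\bf Step 3.} We determine the possible exponents. The form $\rho_t=\sigma_x$ is zero in $\K^2$. It remains to show that $\rho_f$ cannot satisfy \eqref{eq:Psi} when $f=t^m$ with $m\geq7$ odd. Suppose that it does. By \eqref{eq:cartan}, the restriction of $\Psi_x$ to $\ct$ preserves all root hyperplanes, so it is a scalar $\psi_0(x)$. Let $\psi_\alpha(x)$ be the eigenvalue of $\Psi_x$ on $e_\alpha$.

Take roots with $\alpha+\beta+\gamma=0$, and let $a,b,c$ be their values at $x$. The polynomial $\Lambda_f$ is even, and comparing \eqref{eq:drho} with \eqref{eq:Psi} gives
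\begin{align*}
-\Lambda_f(0,a,-a)&=\psi_0+\psi_\alpha+\psi_{-\alpha},\\
-\Lambda_f(a,b,c)&=\psi_\alpha+\psi_\beta+\psi_\gamma=\psi_{-\alpha}+\psi_{-\beta}+\psi_{-\gamma}.
\end{align*}
Since $\Lambda_f(0,a,-a)=-(m+2)a^{m-1}$, it follows that
\[
2\Lambda_f(a,b,c)+(m+2)\big(a^{m-1}+b^{m-1}+c^{m-1}\big)=3\psi_0(x).
\]
So $\psi_0$ is homogeneous of degree $m-1>0$, and it is constant along $\ker\alpha\cap\ker\beta$ for every such triple. As the rank is at least $3$, these subspaces span a non-zero Weyl-stable subspace of $\ct$, which must be $\ct$. Hence $\psi_0=0$. At $(a,b,c)=(1,1,-2)$, the identity becomes
\[
2^{m+2}-2=(m+2)\,(2^{m-1}+2).
\]
This is true for $m=3$ and $m=5$. For $m\geq7$, the right-hand side exceeds $9\cdot2^{m-1}>2^{m+2}$, a contradiction.
\end{proof}

\subsection{The formal classification}\label{sec:formal}

\begin{proof}[Proof of the first item of Theorem \ref{thm:elliptic}]
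Assume that $\pi$ agrees with some $\pi^{g_2,g_3}$ in degrees $<k$. This holds for $k=2$. The difference in degree $k$ is a cocycle. By Proposition \ref{prop:H2} and \eqref{eq:elliptic}, it is a coboundary, after adjusting $g_2$ if $k=5$, or $g_3$ if $k=7$. These adjustments do not affect the lower degrees. A change of coordinates $\mathrm{id}+Y$, with $Y$ of degree $k$, then gives agreement in degrees $\leq k$. The composition of all these changes converges formally, which proves existence.

For uniqueness, let $\Phi$ be an equivalence between two models with different parameters. Let $k\in\{5,7\}$ be the first degree in which they differ. Their difference in this degree is not a coboundary. Write $\Phi=\mathrm{id}+Y+\cdots$, with $Y$ homogeneous of degree $j\geq2$. If $j<k$, then $Y$ is a cocycle. Since $H^1(\p,S^j\p)=0$, it is the $\pi_1$-Hamiltonian vector field of a polynomial of degree $j$. The Hamiltonian flow of this polynomial for the first model preserves that model, and composing $\Phi$ with it, at time $\pm1$, increases $j$. So we may take $j=k$. Then the difference in degree $k$ is a coboundary, a contradiction.
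\end{proof}

\subsection{Convergence}\label{sec:convergence}

We write the points of $\p^*$ as $(x,y)\in\lv\times\n^*$, and $y_\alpha=\ell_{e_\alpha}$ for $\alpha\in\Delta(\n)$.

\begin{definition}
A Poisson structure with linear part $\p$ is \emph{$\lv$-normal} if $\{\ell_a,\ell_b\}=\ell_{[a,b]}$ for all $a\in\lv$ and $b\in\p$.
\end{definition}

The models $\pi^{g_2,g_3}$ are $\lv$-normal, because $[\p_-,\lv]\subset\p_-$. For an $\lv$-normal structure, the Jacobi identity with $\ell_h$ shows that $\{y_\alpha,y_\beta\}$ is quadratic in $y$. In particular, $\{y=0\}$ is a Poisson submanifold.

Zung's analytic Levi theorem \cite{Zung} provides, for a holomorphic Poisson structure vanishing at a point, a Lie algebra of holomorphic functions that lifts a given Levi factor of the linear part. To deal with the centre of $\lv$ as well, we use the method of Euler-like vector fields of Bursztyn, Lima and Meinrenken \cite{BLM}.

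\begin{lemma}\label{lem:normal}
Every holomorphic Poisson structure $\pi$ with linear part $\p$ is holomorphically equivalent to an $\lv$-normal one.
\end{lemma}
\begin{proof}
Fix a formal equivalence between $\pi$ and a model $\pi^{g_2,g_3}$.

{\bf Step 1.} The formal submanifold corresponding to $\{y=0\}$ converges. Let $2r=\dim\lv-\dim\ct$. The model has rank at most $2r$ on $\{y=0\}$. If $x\in\lv$ is regular semi-simple and $y\neq0$, then the $L$-orbit of $(x,y)$ has dimension $>2r$, since $h$ fixes $x$ and moves $y$. The action of $\lv$ is Hamiltonian, so the rank at such a point is $>2r$. Hence $\{y=0\}$ is an irreducible component of the locus where the model has rank $\leq2r$. The irreducible components of an analytic germ correspond bijectively to those of its completion. So there is a germ $M$ of complex submanifold whose completion corresponds to $\{y=0\}$. It is a Poisson submanifold for $\pi$. Denote its ideal by $J$ and its Poisson structure by $\pi_M$.

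{\bf Step 2.} We construct a Hamiltonian Euler-like vector field along $M$. The $1$-forms on $M$ act on $J/J^2$ by $\nabla_{\varphi\,d\varphi'}s=\varphi\{\varphi',s\}$. Let $(s_i)$ be a holomorphic basis of $J/J^2$, and consider the equations
\[
\pi_M^\sharp(\mu)=0,\qquad \nabla_\mu s_i=s_i
\]
for a $1$-form $\mu$ on $M$. They form an inhomogeneous linear system over $\mathcal O_M$. The first equation makes $\nabla_\mu$ linear over $\mathcal O_M$, so the system does not depend on the basis.

In the model, $\mu$ is a formal map $\lv\to\lv$, and the system requires that $\mu(x)$ act on $\n$ as the identity. Since $\n$ is faithful, its unique formal solution is $d\ell_h$. Formal power series are faithfully flat over convergent ones, so the system for $\pi$ has a convergent solution. By uniqueness, this solution is closed. We write it as $dH$ with $H(0)=0$, and we extend $H$ to a holomorphic function on $\p^*$ with linear part $\ell_h$.

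The vector field $\mathcal E=\{H,\cdot\}$ vanishes on $M$ and acts as the identity on $J/J^2$. It is therefore Euler-like along $M$, and holomorphically linearisable. Explicitly, take coordinates $(x',y')$ with $M=\{y'=0\}$, and let $\phi_t$ be the flow of $\mathcal E$. As $t\to-\infty$, the functions $x'\circ\phi_t$ and $e^{-t}y'\circ\phi_t$ converge uniformly near $0$ to coordinates in which $\mathcal E$ is the Euler vector field of the second group of variables.

{\bf Step 3.} We normalise the brackets. By Step 2, restriction to $M$ is an isomorphism of Poisson algebras from $\ker\mathcal E$ onto $\mathcal O_M$. The linear part of $\pi_M$ is $\lv$. Zung's theorem on $M$ thus gives a Lie algebra morphism $[\lv,\lv]\to\ker\mathcal E$ such that the image of $a$ vanishes at $0$ and has linear part $\ell_a$. Sending $h$ to $H$ extends it to $\lv$.

The Hamiltonian vector fields of $[\lv,\lv]$ vanish at $0$ and commute with $\mathcal E$. Those of a compact real form integrate to an action of a compact group by germs of biholomorphisms \cite{GS}. The linear parts of the functions in $\ker(\mathcal E-1)$ are exactly the $\ell_b$ with $b\in\n$. We choose a linear lift $\n\to\ker(\mathcal E-1)$ and average it over the compact group, which makes it $\lv$-equivariant. Together with the lift of $\lv$, it gives the required coordinates.
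\end{proof}

In the next proof, we use several times that a formal power series which is a quotient of two convergent ones is convergent.

\begin{proof}[Proof of the second item of Theorem \ref{thm:elliptic}]
By Lemma \ref{lem:normal}, we may assume that $\pi$ is $\lv$-normal. In the existence proof of Subsection \ref{sec:formal}, the cocycles are then relative to $\lv$, and by \eqref{eq:HS} their primitives can be chosen relative to $\lv$ as well. So there is a formal equivalence with the model that fixes $x$ and replaces $\ell_b$ by $\ell_{\Gamma(x)b}$ for $b\in\n$. Here $\Gamma\colon\lv\to GL(\n)$ is formal and $L$-equivariant, with $\Gamma(0)=1$. For $x\in\ct$, we have $\Gamma(x)e_\alpha=e^{u_\alpha(x)}e_\alpha$ for formal series $u_\alpha$ without constant term. We write $\equiv$ for equality modulo convergent series.

{\bf Step 1.} We write down equations for the $u_\alpha$. Consider the subspace $S=\ct\times\n^*$, defined by the constraints $\ell_{e_\eta}=0$ for $\eta\in\Delta(\lv)$. After inverting the roots of $\lv$, an $\lv$-normal structure has a Dirac bracket on $S$. It satisfies $\{\varphi(x),y_\alpha\}_S=(\partial_\alpha\varphi)\,y_\alpha$, the functions of $x$ commute, and
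\[
\{y_\alpha,y_\beta\}_S=\{y_\alpha,y_\beta\}+\sum_{\eta\in\Delta(\lv)}\frac{\ell_{[e_\alpha,e_\eta]}\,\ell_{[e_{-\eta},e_\beta]}}{\eta(x)}
=\sum_{\{\gamma,\delta\}}C_{\alpha\beta}^{\gamma\delta}(x)\,y_\gamma y_\delta .
\]
Both for $\pi$ and for the model, the coefficients $C^{\gamma\delta}_{\alpha\beta}$ are meromorphic germs. Our formal equivalence fixes the constraints, so it intertwines the two Dirac brackets. On $S$, it replaces $y_\alpha$ by $e^{u_\alpha}y_\alpha$. This adds $\partial_\beta u_\alpha-\partial_\alpha u_\beta$ to $C_{\alpha\beta}^{\alpha\beta}$, and it multiplies each other coefficient $C_{\alpha\beta}^{\gamma\delta}$ by $\exp(u_\alpha+u_\beta-u_\gamma-u_\delta)$. Therefore
\begin{align}
\partial_\beta u_\alpha&\equiv\partial_\alpha u_\beta,\label{eq:curl}\\
u_\alpha+u_\beta&\equiv u_\gamma+u_\delta\qquad\text{whenever }C_{\alpha\beta}^{\gamma\delta}\neq0.\label{eq:exchange}
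\end{align}

{\bf Step 2.} Modulo convergent series, $u_\alpha$ is linear in $\alpha$. Let $\eta\in\Delta(\lv)$, and let $\alpha\neq\beta$ be such that $\alpha$, $\beta$, $\alpha+\eta$ and $\beta-\eta$ lie in $\Delta(\n)$. Exactly one of the terms contributing to $C_{\alpha\beta}^{\alpha+\eta,\,\beta-\eta}$ has a pole along $\eta=0$, so this coefficient is not zero. By \eqref{eq:exchange},
\[
u_{\alpha+\eta}-u_\alpha\equiv u_\beta-u_{\beta-\eta}.
\]
The same congruence holds for $\alpha=\beta$, as one sees by applying it to the pair $(\alpha-\eta,\alpha+\eta)$. So the class $v(\eta)$ of $u_{\alpha+\eta}-u_\alpha$ does not depend on $\alpha$. It is defined for every $\eta\in\Delta(\lv)$ because $\n$ is faithful, and it is odd in $\eta$.

If $\eta$, $\eta'$ and $\eta+\eta'$ are roots of $\lv$, then $[e_\eta,e_{\eta'}]$ acts non-trivially on $\n$. Up to exchanging $\eta$ and $\eta'$, there is thus a chain $\alpha$, $\alpha+\eta$, $\alpha+\eta+\eta'$ in $\Delta(\n)$. Hence $v$ is additive, and it extends linearly to the span of $\Delta(\lv)$. Now $\Delta(\n)$ lies in the affine hyperplane $\alpha(h)=1$, which is parallel to this span. It is connected by steps in $\Delta(\lv)$, since $\n$ is irreducible. It follows that $u_\alpha\equiv\alpha(\xi)$ for a formal map $\xi\colon\ct\to\ct$. We may take $\xi(0)=0$ and, by averaging, $\xi$ equivariant under the Weyl group of $\lv$.

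{\bf Step 3.} We remove the divergent part. The set $\Delta(\n)$ spans $\ct^*$. So \eqref{eq:curl} says that $\xi$, seen as a $1$-form on $\ct$, has a convergent differential. By radial integration, $\xi\equiv dV$ for a formal function $V$ of order at least $2$, invariant under the Weyl group of $\lv$. Extend $V$ to an $L$-invariant formal function on $\lv$. For any $\lv$-normal structure, the time-one Hamiltonian flow of $V$ fixes $x$ and acts on the $\ell_b$, $b\in\n$, by $\exp(\ad_{dV(x)})$. We compose our equivalence with the inverse of this automorphism. After this, all the $u_\alpha$ converge, that is, $\Gamma$ converges on $\ct$.

{\bf Step 4.} The map $\Gamma$ converges on $\lv$. By Kostant \cite{Ko63}, the $L$-equivariant polynomial maps $\lv\to\operatorname{End}(\n)$ form a free module over the invariant polynomials. It has a homogeneous basis $(\Gamma_i)$ whose values at regular points are linearly independent. Write $\Gamma=\sum_i\varphi_i\Gamma_i$, with formal invariant functions $\varphi_i$. By Cramer's rule, the restriction of $\varphi_i$ to $\ct$ is a quotient of convergent series, so it converges. Being invariant under the Weyl group of $\lv$, it is a convergent series in the basic invariants. Hence $\varphi_i$ converges on $\lv$, and so does $\Gamma$.
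\end{proof}

\subsection{Consequences and remaining cases}

\begin{corollary}
Let $\p$ be of elliptic type, and consider Poisson structures with linear part $\p$.
\begin{enumerate}
\item Two holomorphic structures with the same $7$-jet are holomorphically equivalent. This fails for $6$-jets.
\item Every formal structure is formally equivalent to a holomorphic one.
\item A formally linearisable holomorphic structure is holomorphically linearisable.
\end{enumerate}
\end{corollary}
\begin{proof}
The procedure of Subsection \ref{sec:formal} reads $(g_2,g_3)$ off the $7$-jet, while $\pi^{0,1}$ and $\pi^{0,0}=\pi_1$ have the same $6$-jet. Everything now follows from Theorem \ref{thm:elliptic}.
\end{proof}

\begin{remark}
Replacing $\pi(x)$ by $\lambda^{-1}\pi(\lambda x)$ preserves the linear part and sends $(g_2,g_3)$ to $(\lambda^4g_2,\lambda^6g_3)$. Up to this rescaling, the non-linearisable structures of Theorem \ref{thm:elliptic} are classified by the $j$-invariant of the Weierstrass cubic, the value $j=\infty$ included.
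\end{remark}

\begin{remark}
For the non-affine parabolic subalgebras that are not of elliptic type, we have proved degeneracy but not a classification. Proposition \ref{prop:jacobi} shows that the answer can be of a different nature: for the Jacobi type, no finite jet guarantees linearisability.
\end{remark}

{\small
\begin{thebibliography}{BLM19}

\bibitem[AM00]{AM} A.~Alekseev and E.~Meinrenken. The non-commutative Weil algebra. \emph{Invent. Math.} 139 (2000).

\bibitem[BLM19]{BLM} H.~Bursztyn, H.~Lima and E.~Meinrenken. Splitting theorems for Poisson and related structures. \emph{J. Reine Angew. Math.} 754 (2019).

\bibitem[Bot57]{Bott} R.~Bott. Homogeneous vector bundles. \emph{Ann. of Math.} 66 (1957).

\bibitem[CGR92]{CGR} M.~Cahen, S.~Gutt and J.~Rawnsley. Nonlinearizability of the Iwasawa Poisson Lie structure. \emph{Lett. Math. Phys.} 24 (1992).

\bibitem[Con84]{Conn} J.~F.~Conn. Normal forms for analytic Poisson structures. \emph{Ann. of Math.} 119 (1984).

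\bibitem[Dem77]{Dem} M.~Demazure. Automorphismes et d\'eformations des vari\'et\'es de Borel. \emph{Invent. Math.} 39 (1977).

\bibitem[DM95]{DM} J.-P.~Dufour and J.-C.~Molinier. Une nouvelle famille d'alg\`ebres de Lie non d\'eg\'en\'er\'ees. \emph{Indag. Math.} 6 (1995).

\bibitem[DT13]{DT} F.~Ding and A.~Tsymbaliuk. Representations of infinitesimal Cherednik algebras. \emph{Represent. Theory} 17 (2013).

\bibitem[DZ02]{DZ} J.-P.~Dufour and N.~T.~Zung. Nondegeneracy of the Lie algebra $\mathfrak{aff}(n)$. \emph{C. R. Math. Acad. Sci. Paris} 335 (2002).

\bibitem[DZ05]{DZbook} J.-P.~Dufour and N.~T.~Zung. \emph{Poisson structures and their normal forms}. Progress in Mathematics 242, Birkh\"auser, 2005.

\bibitem[EGG05]{EGG} P.~Etingof, W.~L.~Gan and V.~Ginzburg. Continuous Hecke algebras. \emph{Transform. Groups} 10 (2005).

\bibitem[EV98]{EV} P.~Etingof and A.~Varchenko. Geometry and classification of solutions of the classical dynamical Yang--Baxter equation. \emph{Comm. Math. Phys.} 192 (1998).

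\bibitem[Fel95]{Fel} G.~Felder. Conformal field theory and integrable systems associated to elliptic curves. In \emph{Proceedings of the ICM (Z\"urich, 1994)}, Birkh\"auser, 1995.

\bibitem[GS68]{GS} V.~Guillemin and S.~Sternberg. Remarks on a paper of Hermann. \emph{Trans. Amer. Math. Soc.} 130 (1968).

\bibitem[HS53]{HS} G.~Hochschild and J.-P.~Serre. Cohomology of Lie algebras. \emph{Ann. of Math.} 57 (1953).

\bibitem[Kos61]{Ko61} B.~Kostant. Lie algebra cohomology and the generalized Borel--Weil theorem. \emph{Ann. of Math.} 74 (1961).

\bibitem[Kos63]{Ko63} B.~Kostant. Lie group representations on polynomial rings. \emph{Amer. J. Math.} 85 (1963).

\bibitem[Kos65]{Ko65} B.~Kostant. Eigenvalues of a Laplacian and commutative Lie subalgebras. \emph{Topology} 3, suppl.~2 (1965).

\bibitem[Kos00]{Ko00} B.~Kostant. On $\wedge\mathfrak g$ for a semisimple Lie algebra $\mathfrak g$, as an equivariant module over the symmetric algebra $S(\mathfrak g)$. \emph{Adv. Stud. Pure Math.} 26 (2000).

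\bibitem[Sol63]{Sol} L.~Solomon. Invariants of finite reflection groups. \emph{Nagoya Math. J.} 22 (1963).

\bibitem[Wei83]{We} A.~Weinstein. The local structure of Poisson manifolds. \emph{J. Differential Geom.} 18 (1983).

\bibitem[Xu02]{Xu} P.~Xu. Quantum dynamical Yang--Baxter equation over a nonabelian base. \emph{Comm. Math. Phys.} 226 (2002).

\bibitem[Zun03]{Zung} N.~T.~Zung. Levi decomposition of analytic Poisson structures and Lie algebroids. \emph{Topology} 42 (2003).

\end{thebibliography}
}

\end{document}
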